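\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Reg}{\mathcal{O}}

\begin{document}

\title{The classification of isochrone spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all static spherically symmetric spacetimes in which the radial period of bound timelike geodesics is independent of the angular momentum. The period may be measured in proper time, in Killing time, or by any clock whose rate depends only on the radius. In the whole region visited by bound orbits, the metric is given by a single formula involving three quadratic polynomials, and H\'enon's parabolas are replaced by general conics. Neither analyticity nor an ansatz is assumed. For proper time, this proves that the three families found by Saa and Venegeroles are exhaustive. For Killing time, it gives new families. We then show that, for either clock, Minkowski spacetime is the only asymptotically flat isochrone spacetime with a regular center that obeys the weak energy condition. Asymptotic flatness is essential here: with an arbitrarily small solid angle deficit, there are smooth, geodesically complete versions of H\'enon's cluster that obey the dominant and strong energy conditions everywhere.
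\end{abstract}

\section{Introduction}

In his work on globular clusters, H\'enon \cite{Henon} asked which central potentials have the property that the radial period of a bound orbit depends only on its energy. The Kepler and harmonic potentials are of this kind, and so is
\begin{equation}\label{henon}
V(r)=-\frac{M}{b+\sqrt{b^2+r^2}},
\end{equation}
which has a harmonic core and a Keplerian tail and has become a standard model of stellar dynamics \cite{Binney}. The Newtonian problem is completely solved: a potential is isochrone exactly when $r^2V$, plotted against $r^2$, is an arc of a parabola. This criterion goes back to H\'enon, and proofs can be found in \cite{SPD,RP1,RP2}.

The relativistic problem concerns the timelike geodesics of a metric
\begin{equation}\label{metric}
g=-f(r)\,dt^2+\frac{dr^2}{h(r)}+r^2d\Omega^2 ,
\end{equation}
and so it has two unknown functions instead of one. Perlick \cite{Perlick} classified the metrics (\ref{metric}) whose bound orbits are closed, the Bertrand spacetimes; see also \cite{BEHR}, and \cite{ZKF} for the corresponding problem on surfaces of revolution. The weaker requirement of isochrony was introduced by Saa and Venegeroles \cite{SV}. They reduced it to an equation for the effective potential $U$ containing a free function $F(U)$, and obtained three families of spacetimes by taking $F$ constant, linear and quadratic. They did not obtain a classification. They reported further solutions for other algebraic choices of $F$, and left open whether non-algebraic choices can occur. They also observed that their metrics generically violate the weak energy condition. We know of no later work that settles these questions.

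Here we solve the classification problem. Since a period in General Relativity depends on the clock that measures it, we allow any clock that records $c(r)\,d\tau$ along a geodesic with proper time $\tau$. The choice $c=1$ is the one studied in \cite{SV}, and $c=1/f$ corresponds to the Killing time $t$ of a distant observer. Theorem~\ref{main} states that, wherever there are bound orbits, the isochrone metrics are precisely
\begin{equation}\label{normal}
g=-\frac{A}{C}\,dt^2+\frac{dz^2}{c^2AB^2}+\frac{A}{B}\,d\Omega^2 ,
\end{equation}
where $A$, $B$, $C$ are polynomials of degree at most two in a radial coordinate $z$.

Several ingredients of the proof are known. The Abel inversion, and the radial variable in which it is performed, are adapted from \cite{Perlick,SV}. The resulting width formula is the classical description of isochronous potentials \cite{Urabe}, which was applied to Bertrand's theorem under low regularity in \cite{OR}. Expansions about circular orbits were used for the Newtonian problems in \cite{FK,RP2}. What makes the relativistic problem tractable is its projective invariance. The standard description of a plane curve by a third-order linear equation \cite{OT} reduces it to the vanishing of three residues.

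Section~2 contains the classification and its proof, the comparison with \cite{SV}, and the results on regular centers and energy conditions. Section~3 collects some further consequences and the limits of the analysis.

\section{The isochrone metrics}

We assume that $f$, $h$ and $c$ are positive on an open interval of radii, that $f$ is of class $C^2$, and that $h$ and $c$ are continuous. We use geometrized units. Put
\[
v=\frac1{r^2},\qquad w=\frac1f ,
\]
and regard $w$ as a function of $v$. A timelike geodesic with energy $\En$ and angular momentum $L$ per unit mass satisfies
\begin{equation}\label{radial}
\frac1h\left(\frac{dr}{d\tau}\right)^2=\En^2w-1-L^2v=\En^2\,(E-U_\lambda),
\end{equation}
where
\[
E=-\frac1{\En^2},\qquad \lambda=\frac{L^2}{\En^2},\qquad U_\lambda=\lambda v-w .
\]
By a \emph{bound orbit} we mean a pair $E<0$, $\lambda>0$ together with an interval $[v_-,v_+]$ such that $U_\lambda<E$ in its interior, while $U_\lambda=E$ and $U_\lambda'\neq0$ at its ends. These are the non-radial, non-circular orbits with a finite radial period. Each of them persists under small changes of $(E,\lambda)$. We write $\Reg$ for the union of the open intervals $(v_-,v_+)$, or for the corresponding set of radii.

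Define a new radial variable $x(v)$, of class $C^1$, by
\begin{equation}\label{xdef}
dx=\frac{c\,v\,|dr|}{\sqrt h},\qquad\text{that is,}\qquad x'(v)=\frac{c\,r}{2\sqrt h}>0 .
\end{equation}
The radial period measured by the clock $c$ is
\begin{equation}\label{period}
T=\oint c\,d\tau=\frac2\En\int_{v_-}^{v_+}\frac{dx}{v\sqrt{E-U_\lambda}} .
\end{equation}
We call the spacetime \emph{isochrone for the clock $c$} if, for every bound orbit, $T$ is unchanged under small changes of $L$ at fixed $\En$. Factors depending only on $\En$ do not affect this condition. Since $dt=\En\,d\tau/f$, Killing time corresponds to $c=1/f$. The parameter used in \cite{SV} is $\En\tau$, which corresponds to $c=1$.

The action $S=\int_{v_-}^{v_+}v^{-1}\sqrt{E-U_\lambda}\,dx$ is a $C^1$ function of $(E,\lambda)$, with $\partial_ES=\En T/4$ and $\partial_\lambda S=-\Phi/2$, where
\begin{equation}\label{Phi}
\Phi=\int_{v_-}^{v_+}\frac{dx}{\sqrt{E-U_\lambda}} .
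\end{equation}
Isochrony therefore means that $S$ is locally a function of $E$ plus a function of $\lambda$. Equivalently, $\Phi$ is locally independent of $E$.

\begin{theorem}\label{main}
The metric (\ref{metric}) is isochrone for the clock $c$ if and only if the following holds on each connected component of $\Reg$. There are a $C^1$ radial coordinate $z$ and linearly independent real polynomials $A(z)$, $B(z)$, $C(z)$ of degree at most two, positive on the component, such that
\begin{equation}\label{ABC}
v=\frac BA,\qquad w=\frac CA,\qquad dx=A^{-3/2}\,dz .
\end{equation}
Equivalently, the metric has the form (\ref{normal}), so that
\begin{equation}\label{fh}
r^2=\frac AB,\qquad f=\frac AC,\qquad h=\frac{c^2\,(A'B-AB')^2}{4B}.
\end{equation}
\end{theorem}

The equivalence of (\ref{ABC}), (\ref{normal}) and (\ref{fh}) follows by substitution in (\ref{xdef}).

Sufficiency is proved as follows. If (\ref{ABC}) holds, then
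\begin{equation}\label{TQ}
T=2\int_{z_-}^{z_+}\frac{dz}{B\sqrt Q},\qquad Q=\En^2C-A-L^2B ,
\end{equation}
where $Q$ is a quadratic polynomial with simple zeros $z_\pm$. Write $T=\oint dz/(B\sqrt Q)$, with a complex contour that surrounds $[z_-,z_+]$ and no zero of $B$. Then
\[
\frac{\partial T}{\partial(L^2)}=\frac12\oint Q^{-3/2}\,dz=0 ,
\]
because $Q^{-3/2}$ is holomorphic outside the segment and is $O(z^{-3})$ at infinity.

Necessity is proved in the next three subsections, in which the spacetime is assumed to be isochrone.

\subsection{First step: the width of the well and smoothness}\label{s1}

Take a bound orbit $(E_1,\lambda)$ whose interval contains a nondegenerate local minimum $v_0$ of $U_\lambda$, and write $U_0(\lambda)=U_\lambda(v_0)$. For $E$ slightly above $U_0$, the component of $\{U_\lambda\le E\}$ containing $v_0$ is a bound orbit with no other critical point. Let $E_*\le E_1$ be the supremum of the energies up to which this remains true. Then $\Phi$ is constant for $U_0<E<E_*$.

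Suppose that one of the turning points converged to a critical point as $E\to E_*$. Then $E_*-U_\lambda$ would vanish at least quadratically there, and Fatou's lemma would give $\Phi\to\infty$, which is impossible. Hence $E_*=E_1$, and $v_0$ is the only critical point in the whole orbit.

Let $D(E)=x(v_+)-x(v_-)$ be the width of the well at the level $E$. We have $\Phi=\int_{U_0}^E(E-u)^{-1/2}D'(u)\,du$, and Abel inversion with constant $\Phi$ gives
\begin{equation}\label{width}
x(v_+)-x(v_-)=k(\lambda)\sqrt{E-U_0(\lambda)},\qquad U_0<E\le E_1,
\end{equation}
where $k=2\Phi/\pi>0$.

We now show that (\ref{width}) forces $w$ and $x$ to be smooth near $v_0$. Choose a small open interval $N$ about $v_0$ on which $w''<0$, and such that any two points $v_1<v_2$ of $N$ are the turning points of a bound orbit. For this orbit, (\ref{width}) reads
\begin{equation}\label{chord}
x(v_2)-x(v_1)=k(\lambda)\,\sigma ,
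\end{equation}
where
\[
\lambda=\frac{w(v_2)-w(v_1)}{v_2-v_1},\qquad \sigma=\sqrt{U_\lambda(v_1)-U_0(\lambda)}>0 .
\]
Suppose that $w\in C^n(N)$ for some $n\ge2$. The derivative of $U_0(\lambda)$ is the inverse function of $w'$, so $U_0\in C^n$. Hence $\lambda$ and $\sigma$ are $C^n$ functions of $(v_1,v_2)$. Strict concavity gives $\partial_1\lambda<0$ and $\partial_2\lambda<0$, so at fixed $v_1$ we may use $\lambda$ as a $C^n$ coordinate in place of $v_2$.

Since $x\in C^1$, equation (\ref{chord}) shows that $k\in C^1$. Differentiating it with respect to $v_1$ gives
\[
-x'(v_1)=k'(\lambda)\,\sigma\,\partial_1\lambda+k(\lambda)\,\partial_1\sigma .
\]
At fixed $v_1$, this is a nonsingular linear differential equation for $k(\lambda)$ with $C^{n-1}$ coefficients. Thus $k\in C^n$, and then $x\in C^n$ by (\ref{chord}). Finally, letting $E\to U_0$ in (\ref{width}) yields
\[
w''(v)=-\frac{8\,x'(v)^2}{k\big(w'(v)\big)^2},\qquad v\in N .
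\]
The right-hand side is of class $C^{n-1}$, so $w\in C^{n+1}$. By induction, $w$ and $x$ are $C^\infty$ on $N$.

\subsection{Second step: three residues}\label{s2}

On $N$, define
\begin{equation}\label{gauge}
A=\frac{|w''(v)|^{2/3}}{x'(v)^2},\qquad B=vA,\qquad C=wA,\qquad dz=A^{3/2}dx .
\end{equation}
Then (\ref{ABC}) holds, and we must show that $A$, $B$, $C$ are polynomials in $z$ of degree at most two. Their Wronskian with respect to $z$ is
\[
A^3\left(\frac{dv}{dz}\right)^3w''(v)=\frac{w''(v)}{A^{3/2}\,x'(v)^3}=-1 .
\]
It is a nonzero constant, so $A$, $B$, $C$ form a basis of solutions of an equation with no second-order term,
\begin{equation}\label{ode}
Y'''=a_1(z)\,Y'+a_0(z)\,Y .
\end{equation}
We shall prove that $a_1=a_0=0$.

Fix any point $z_0$ of $N$ and put $u=z-z_0$. For $j=0,1,2$, let $Y_j$ be the solution of (\ref{ode}) with $Y_j=u^j+O(u^3)$. Expand
\[
A=\alpha_0Y_0+\alpha_1Y_1+\alpha_2Y_2,\qquad \alpha_0=A(z_0)>0 .
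\]
Choose $\lambda$ so that $U_\lambda$ has its minimum at $z_0$. The function $A\,(U_\lambda-U_0)=\lambda B-C-U_0A$ solves (\ref{ode}) and has a double zero at $z_0$. It is therefore a positive multiple of $Y_2$.

Let $\xi$ be the smooth local coordinate with $\xi^2=U_\lambda-U_0$ and the same sign as $u$. Equation (\ref{width}) becomes $x(\xi)-x(-\xi)=k\xi$. So the Taylor series of $dx/d\xi$ has no term in $\xi^{2n+2}$ for any $n\ge0$. In other words, the formal residue of $\xi^{-2n-3}\,dx$ at $\xi=0$ vanishes. Formal residues are invariant under changes of coordinate, and up to a nonzero constant
\[
\xi^{-2n-3}\,dx=u^{-2n-3}A^n\,(Y_2/u^2)^{-n-3/2}\,du .
\]
Writing $[u^m]$ for the coefficient of $u^m$ in a Taylor series, we obtain
\begin{equation}\label{res}
R_n:=[u^{2n+2}]\;A^n\,(Y_2/u^2)^{-n-3/2}=0,\qquad n=0,1,2,\dots
\end{equation}
The first three of these conditions suffice.

\medskip
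\noindent\emph{The condition $n=0$.} From (\ref{ode}), $Y_2=u^2+a_1(z_0)u^4/12+O(u^5)$. Hence $R_0=-a_1(z_0)/8$. Since $z_0$ is arbitrary, $a_1\equiv0$.

\medskip
\noindent\emph{The condition $n=1$.} Put $\gamma=a_0(z_0)$ and $\gamma'=a_0'(z_0)$. The equation $Y'''=a_0Y$ gives
\begin{align*}
Y_0&=1+\frac{\gamma u^3}{6}+\frac{\gamma'u^4}{24}+O(u^5),\\
Y_1&=u+\frac{\gamma u^4}{24}+O(u^5),\\
Y_2/u^2&=1+\frac{\gamma u^3}{60}+\frac{\gamma'u^4}{120}+O(u^5),
\end{align*}
and so
\[
(Y_2/u^2)^{-5/2}=1-\frac{\gamma u^3}{24}-\frac{\gamma'u^4}{48}+O(u^5).
\]
The term $\alpha_2Y_2$ does not contribute to $R_1$. Neither does $\alpha_1Y_1$, since
\begin{equation}\label{cancel}
[u^4]\;Y_1\,(Y_2/u^2)^{-5/2}=\frac\gamma{24}-\frac\gamma{24}=0 .
\end{equation}
Thus $R_1=\alpha_0\gamma'(\frac1{24}-\frac1{48})=\alpha_0\gamma'/48$. It follows that $a_0$ is a constant, $a_0\equiv\gamma$.

\medskip
\noindent\emph{The condition $n=2$.} Each $Y_j$ is now $u^j$ times a series in $u^3$. Hence only the terms $\alpha_0^2Y_0^2$ and $2\alpha_1\alpha_2Y_1Y_2$ of $A^2$ can contribute to $R_2$. The second contributes zero, by (\ref{cancel}). For the first we use
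\[
Y_0=1+\frac{\gamma u^3}{6}+\frac{\gamma^2u^6}{720}+O(u^9),\qquad
\frac{Y_2}{u^2}=1+\frac{\gamma u^3}{60}+\frac{\gamma^2u^6}{20160}+O(u^9),
\]
which give
\begin{align*}
Y_0^2&=1+\frac{\gamma u^3}{3}+\frac{11\gamma^2u^6}{360}+O(u^9),\\
(Y_2/u^2)^{-7/2}&=1-\frac{7\gamma u^3}{120}+\frac{29\gamma^2u^6}{14400}+O(u^9).
\end{align*}
Therefore
\[
R_2=\alpha_0^2\gamma^2\left(\frac{11}{360}-\frac7{360}+\frac{29}{14400}\right)=\frac{21}{1600}\,\alpha_0^2\gamma^2 ,
\]
and $\gamma=0$.

\medskip
Equation (\ref{ode}) has been reduced to $Y'''=0$. This proves the theorem near every stable circular orbit. In particular, $v$ and $w$ are real-analytic functions of $x$ there, and the curve $(v,w)=(B/A,C/A)$ is an arc of a nondegenerate conic.

\subsection{Third step: extension to all bound orbits}\label{s3}

Consider again a bound orbit $(E_1,\lambda)$ containing a nondegenerate minimum $v_0$, and let $I=(v_-,v_+)$. Let $J\subset I$ be the largest open interval about $v_0$ on which $v$ and $w$ are analytic functions of $x$. We claim that $J=I$.

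Suppose instead that $J$ has an endpoint in $I$. If it has two, we change $\lambda$ slightly, if necessary, so that $U_\lambda$ takes different values at them. This is possible because $\partial_\lambda U_\lambda=v$ takes different values at them. Let $p$ be the endpoint in $I$ with the lowest value of $U_\lambda$. Let $p^*$ be the point on the other side of the minimum with $U_\lambda(p^*)=U_\lambda(p)$. Then $p^*\in J$, and this remains true for all nearby values of $\lambda$.

For each such $\lambda$, equation (\ref{width}) shows that the map
\[
x\longmapsto x\pm k(\lambda)\sqrt{U_\lambda(x)-U_0(\lambda)},
\]
with the appropriate sign, sends a neighborhood of $x(p^*)$ to a neighborhood of $x(p)$ and preserves $U_\lambda$. This map is analytic, because $p^*\in J$. Its derivative is the ratio of the slopes $dU_\lambda/dx$ at corresponding points, which is nonzero. Its inverse is therefore analytic, and so $U_\lambda$ is analytic in $x$ near $x(p)$. Using two different values of $\lambda$, we conclude that $v$ and $w$ are analytic there. This contradicts the maximality of $J$ and proves the claim.

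By Sard's theorem for the $C^1$ function $w'$ of one variable, all critical points of $U_\lambda$ are nondegenerate for almost every $\lambda$. Since bound orbits persist under perturbation, each point of $\Reg$ lies inside a bound orbit with such a value of $\lambda$. Hence $v$ and $w$ are analytic in $x$ throughout $\Reg$. As $dv/dx\ne0$, the functions $w(v)$ and $x(v)$ are analytic as well.

Each component of $\Reg$ contains an interval $N$ as in Section~\ref{s2}. By analytic continuation, the graph of $w(v)$ over the whole component lies on the same nondegenerate conic as over $N$. Such a conic has no inflection points, so $w''<0$ on the component. The definitions (\ref{gauge}) therefore make sense on all of it and give analytic functions. The identities $A'''=B'''=C'''=0$ extend from $N$ by analyticity. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\subsection{The explicit families and their periods}\label{s4}

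For $c=1$, the variable $x$ is, up to an additive constant, the reciprocal of the coordinate $R$ used in \cite{SV}. By Theorem~\ref{main}, the functions $1,v,w$ are a basis of the space $\mathcal U$ of all quotients $P/A$ with $\deg P\le2$. To express $\mathcal U$ in terms of $x$, we integrate $dx=A^{-3/2}dz$. Up to the origin and orientation of $z$ and $x$, there are only three cases.

\medskip
\noindent\emph{First case: $A$ has degree one.} Here $A\propto z$ and $x\propto z^{-1/2}$, so
\[
\mathcal U=\operatorname{span}\{1,\ x^2,\ x^{-2}\}.
\]

\noindent\emph{Second case: $A$ is constant or has two distinct roots, real or complex.} Here $A=az^2+e$ with $e\neq0$, and $x=z/(e\sqrt A)$. Since $1/A=(1-ae^2x^2)/e$ and $z/A=ex/\sqrt A$, we find
\[
\mathcal U=\operatorname{span}\{1,\ x^2,\ x\sqrt{px^2+\epsilon}\},\qquad \epsilon=\operatorname{sgn}e,\quad p=-\epsilon ae^2 .
\]

\noindent\emph{Third case: $A$ has a double root.} Here $A\propto z^2$ and $x\propto z^{-2}$, so
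\[
\mathcal U=\operatorname{span}\{1,\ x,\ \sqrt{|x|}\}.
\]

These are the spaces of effective potentials obtained in \cite{SV} from constant, linear and quadratic $F(U)$, respectively. \emph{Those three families therefore exhaust the spacetimes that are isochrone in proper time.} Any other choice of $F$, algebraic or not, either fails to define an isochrone spacetime or reproduces one of them.

For Killing time we set $c=C/A$ in (\ref{normal}), and obtain
\begin{equation}\label{killing}
g=A\left(-\frac{dt^2}{C}+\frac{dz^2}{B^2C^2}+\frac{d\Omega^2}{B}\right).
\end{equation}
To compare the two classes, let $\Theta$ be the angle swept between consecutive turning points. For $c=1$ we have $\Theta=\sqrt\lambda\,\Phi$, so isochrony in proper time means that $\Theta$ depends locally only on $L/\En$. On the other hand, the derivatives of $\int\sqrt{\En^2w-1-L^2v}\;dr/\sqrt h$ with respect to $\En$ and $L$ are half the Killing period and $-\Theta$. So isochrony in Killing time means that $\Theta$ depends locally only on $L$. A metric thus belongs to both classes exactly when $\Theta$ is locally constant. This is Perlick's condition, without the requirement that $\Theta/\pi$ be rational. All other metrics (\ref{killing}) lie outside the families of \cite{SV}.

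The periods and angles are elementary. Let $Q=-q(z-z_-)(z-z_+)$ with $q>0$, and let $P=p_2z^2+p_1z+p_0$ be positive on $[z_-,z_+]$. Put $P_\pm=P(z_\pm)$ and $P_*=p_2z_+z_-+p_1(z_++z_-)/2+p_0$. The substitution $z=(z_-+z_+s^2)/(1+s^2)$ gives
\begin{align*}
\mathcal I(P):=\int_{z_-}^{z_+}\frac{dz}{P\sqrt Q}
&=\frac2{\sqrt q}\int_0^\infty\frac{(1+s^2)\,ds}{P_-+2P_*s^2+P_+s^4}\\
&=\frac{\pi\,\big(P_+^{-1/2}+P_-^{-1/2}\big)}{\sqrt{2q\,\big(P_*+\sqrt{P_+P_-}\big)}} .
\end{align*}
With $Q$ as in (\ref{TQ}), we have $T=2\,\mathcal I(B)$ for every clock. The angle is $\Theta=L\,\mathcal I(A)$ in the proper-time class and $\Theta=L\,\mathcal I(C)$ in the Killing-time class.

\subsection{Regular centers and the energy conditions}\label{s5}

We now look for relativistic counterparts of (\ref{henon}). We use the clocks
\[
c=f^{-\kappa},\qquad 0\le\kappa\le1,
\]
which include proper time ($\kappa=0$), the time of local static observers ($\kappa=1/2$) and Killing time ($\kappa=1$). We say that a metric defined for all $r>0$ has a \emph{regular center} if $f\to f(0)\in(0,\infty)$ and $h\to1$ as $r\to0$.

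\begin{proposition}\label{sphere}
Let (\ref{metric}) have a regular center and satisfy $f\le1$. Suppose that, as $r\to\infty$,
\[
f\to1,\qquad r^2(1-f)\to\infty,\qquad h\to\alpha^{-2}
\]
for some $\alpha>0$. The metric is isochrone for the clock $f^{-\kappa}$ if and only if, for some $M>0$ and $b>0$,
\begin{equation}\label{relhenon}
\frac1f=1+\frac{2M}{b+y},\qquad \frac1{\sqrt h}=f^\kappa\left(\alpha+\frac\beta y\right),
\end{equation}
where $y=\sqrt{b^2+r^2}$ and $\beta=b\,[(1+M/b)^\kappa-\alpha]$.
\end{proposition}

\begin{proof}
Every radius with $f<1$ lies in $\Reg$. Indeed, choose $E$ between $-w$ and $-1$, and take $\lambda>0$ so small that $U_\lambda<E$ at this radius. The potential tends to $+\infty$ at the center and to $-1>E$ at infinity. By Sard's theorem, we may take $E$ to be a regular value of $U_\lambda$, and we obtain a bound orbit. In particular, $\Reg$ has a component $(r_1,\infty)$.

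Assume that the metric is isochrone, and apply Theorem~\ref{main} on this component. The coordinate $z$ is monotone and has a limit, possibly infinite, as $r\to\infty$. Make a fractional linear substitution $z=z(y)$ that sends this limit to $y=+\infty$. Multiplying $A,B,C$ by the square of its denominator gives independent polynomials $\hat A,\hat B,\hat C$ in $y$, of degree at most two and with the same ratios. Moreover,
\[
\frac{c\,|dr|}{\sqrt h}=\frac{|dz|}{B\sqrt A}=\frac{\Lambda(y)\,|dy|}{\hat B\sqrt{\hat A}},
\]
where $\Lambda$ is a polynomial of degree at most one.

The limits $v\to0$ and $w\to1$, together with linear independence, imply that $\hat A$ has degree two and that $\hat B$ and $\hat C-\hat A$ have degree at most one. Since $(\hat C-\hat A)/\hat B=r^2(w-1)\to+\infty$, the polynomial $\hat B$ is constant and $\hat C-\hat A$ has degree exactly one. After a common rescaling and an affine change of $y$, we have
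\begin{equation}\label{outer}
r^2=y^2-e_1,\qquad r^2(w-1)=2My+e_2,\qquad \frac c{\sqrt h}=e_3+\frac{e_4}{y},
\end{equation}
with real constants $e_i$ and $M>0$. Also $y>0$, because $r$ is strictly monotone in $y$.

If $r_1>0$, then $r_1\notin\Reg$, so $f(r_1)=1$ is a maximum of $f$. The $r$-derivative of $r^2(w-1)$ then vanishes at $r_1$. But for $r>r_1$ this derivative equals $2Mr/y$, which stays away from zero as $r\to r_1$. Hence $r_1=0$, and $e_1=b^2$ with $b\ge0$. Boundedness of $w$ at the center requires $e_2=-2Mb$ and then $b>0$. The limits of $h$ at infinity and at the center give $e_3=\alpha$ and $e_4=\beta$. This proves (\ref{relhenon}).

Conversely, (\ref{relhenon}) gives $T=2\int(\alpha y+\beta)\,\hat Q^{-1/2}dy$, where
\[
\hat Q=(\En^2-1)(y^2-b^2)+2M\En^2(y-b)-L^2 .
\]
The midpoint of the zeros of $\hat Q$ is $M\En^2/(1-\En^2)$, so
\begin{equation}\label{third}
T=2\pi\left[\frac{\alpha M\En^2}{(1-\En^2)^{3/2}}+\frac{\beta}{(1-\En^2)^{1/2}}\right],
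\end{equation}
which is independent of $L$.
\end{proof}

The first equation in (\ref{relhenon}) is $1/f=1-2V$, with $V$ exactly H\'enon's potential (\ref{henon}). Equation (\ref{third}) is the corresponding form of Kepler's third law.

For the energy conditions we assume also that $h\in C^1$. Write $\mathcal N=\sqrt f$, and from now on let primes denote $d/dr$. The Einstein equations give the energy density and the radial and tangential pressures as
\begin{align}
8\pi\rho&=\frac{1-h}{r^2}-\frac{h'}r,\qquad
8\pi p_r=-\frac{1-h}{r^2}+\frac{2h\mathcal N'}{r\mathcal N},\label{ein1}\\
8\pi p_t&=\frac h{\mathcal N}\left(\mathcal N''+\frac{\mathcal N'}r\right)+\frac{h'}2\left(\frac{\mathcal N'}{\mathcal N}+\frac1r\right).\label{ein2}
\end{align}
The weak energy condition requires $\rho$, $\rho+p_r$ and $\rho+p_t$ to be nonnegative. The dominant condition requires $\rho\ge|p_r|$ and $\rho\ge|p_t|$. The strong condition requires $\rho+p_r$, $\rho+p_t$ and $\rho+p_r+2p_t$ to be nonnegative.

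\begin{theorem}\label{nogo}
Let (\ref{metric}) be isochrone for a clock $f^{-\kappa}$ with $0\le\kappa\le1$. If it has a regular center, satisfies $f\to1$ and $h\to1$ at infinity, and obeys the weak energy condition, then it is the Minkowski metric.
\end{theorem}

\begin{proof}
Let $m=r(1-h)/2$. By (\ref{ein1}),
\[
m'=4\pi r^2\rho\ge0,\qquad \big(\ln(f/h)\big)'=\frac{8\pi r(\rho+p_r)}h\ge0 .
\]
Since $m\to0$ at the center and $f/h\to1$ at infinity, we have $f\le h\le1$.

Suppose that $m$ is not identically zero. Then $m$ is bounded below by a positive constant for large $r$, and $1-f\ge2m/r$. Proposition~\ref{sphere} applies with $\alpha=1$. Expanding (\ref{relhenon}) at infinity and using $(1+M/b)^\kappa\le1+\kappa M/b$, we get
\[
\lim_{r\to\infty}m=b\left[(1+M/b)^\kappa-1\right]-2\kappa M\le-\kappa M\le0,
\]
which is a contradiction.

Thus $h\equiv1$ and $\rho\equiv0$. The inequalities $p_r\ge0$ and $p_t\ge0$ now say that $r\mathcal N'$ is nonnegative and nondecreasing. If it were positive anywhere, $\mathcal N$ would grow at least logarithmically. Hence $\mathcal N\equiv1$.
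\end{proof}

The obstruction disappears if we allow $\alpha>1$. The space then has a solid angle deficit $4\pi(1-\alpha^{-2})$ at infinity, as it does for a global monopole \cite{BV}.

\begin{theorem}\label{dec}
Let $M>0$, $b>0$, $0\le\kappa\le1$ and $\alpha\ge1+3M/(2b)$. Then the isochrone metric (\ref{relhenon}) is smooth and geodesically complete on $\mathbb R^4$, and it obeys the dominant and strong energy conditions everywhere.
\end{theorem}

\begin{proof}
Put $\nu=h^{-1/2}$. Both $f$ and $(\nu^2-1)/r^2$ are smooth functions of $r^2$, so the metric is smooth at the center. Both $f$ and $\nu$ lie between positive constants. By conservation of the energy and of the norm of the tangent vector, the Cartesian components of that vector stay bounded along every geodesic. This gives completeness.

Define
\[
K_1=\frac{\nu^2-1}{r^2},\qquad K_2=\frac{\nu'}{r\nu},\qquad K_3=\frac{\mathcal N'}{r\mathcal N},\qquad
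K_4=\frac{\nu}{r^2\mathcal N}\left(\frac{r^2\mathcal N'}{\nu}\right)' .
\]
Then $K_4=\mathcal N''/\mathcal N+2K_3-r^2K_2K_3$, and (\ref{ein1}) and (\ref{ein2}) become
\begin{align}
8\pi\nu^2\rho&=K_1+2K_2,\nonumber\\
8\pi\nu^2p_r&=-K_1+2K_3,\label{K}\\
8\pi\nu^2p_t&=K_4-K_2-K_3 .\nonumber
\end{align}
Direct differentiation gives
\[
K_3=\frac{M}{y(y+b)(y+b+2M)}>0 .
\]
We need four further inequalities.

(i) $K_2\ge0$. The function $f$ is increasing. Since $\beta\le0$, the positive factor $\alpha+\beta/y$ is nondecreasing. So $\nu$ is nondecreasing.

(ii) $K_1\ge2K_3$. Write
\[
\nu=\frac by\left(\frac f{f(0)}\right)^\kappa+\left(1-\frac by\right)\alpha f^\kappa .
\]
Since $f(0)\le f<1$, and since $(\alpha-1)(y+b)\ge3M$,
\[
\nu-1\ge\left(1-\frac by\right)(\alpha f-1)
=\frac{y-b}{y}\cdot\frac{(\alpha-1)(y+b)-2M}{y+b+2M}\ge r^2K_3 .
\]
The claim follows from $\nu^2-1\ge2(\nu-1)$.

(iii) $K_4\ge0$. We have
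\[
\frac{r^2\mathcal N'}\nu=M f^{3/2-\kappa}\,\sqrt{\frac{y-b}{y+b}}\;\frac{y-b}{\alpha y+\beta}.
\]
Each factor is nonnegative and increasing, the last one because $\alpha b+\beta>0$.

(iv) $K_4\le3K_3$. The function
\[
\frac{\mathcal N'}r=\frac{M}{y\,(y+b)^{1/2}(y+b+2M)^{3/2}}
\]
is decreasing, so $\mathcal N''/\mathcal N\le K_3$. The claim follows from (i) and the second expression for $K_4$.

By (\ref{K}), up to the common positive factor $8\pi\nu^2$, the combinations $\rho+p_r$, $\rho-p_r$, $\rho+p_t$, $\rho-p_t$ and $\rho+p_r+2p_t$ are, respectively,
\begin{gather*}
2(K_2+K_3),\qquad 2(K_1+K_2-K_3),\qquad K_1+K_2-K_3+K_4,\\
K_1+3K_2+K_3-K_4,\qquad 2K_4 .
\end{gather*}
All five are nonnegative by (i)--(iv).
\end{proof}

The required value of $\alpha-1$ is of the order of $M/b$, the depth of the central potential. The deficit can therefore be made arbitrarily small.

\section{Final Remarks}

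Theorem~\ref{main} shows that relativistic isochrony is almost as rigid as its Newtonian counterpart. In H\'enon's variables, the curve $(r^2,r^2/f)=(A/B,C/B)$ is an arc of a conic, whatever the clock. The clock enters only through $h$. If $c=h=1$, then (\ref{fh}) makes $B$ the square of a polynomial. The conic is then tangent to the line at infinity, and we recover H\'enon's parabola.

The proof of Theorem~\ref{main} does not depend on the signs of $E$ and $w$. With $w=-2V$, and with $C$ allowed to have either sign, it also classifies the nonrelativistic isochrone potentials $V$ on spaces with metric $dr^2/h+r^2d\Omega^2$.

Two further consequences hold for every clock. First, $w''<0$ on $\Reg$, so every timelike circular orbit in the region visited by bound orbits is strictly stable. Second, a Schwarzschild metric of mass $M\ne0$ satisfies $(w-1)^2=4M^2vw^2$. This is an irreducible cubic and shares no arc with a conic. Hence no isochrone spacetime contains a Schwarzschild shell that is crossed by a bound orbit. In particular, no star with a vacuum exterior of positive mass is isochrone for all its bound orbits.

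The classification has two limits. It concerns static regions in which the area radius is a regular coordinate, as in (\ref{metric}), so orbits that cross a throat are not treated. It also says nothing about radii that no bound orbit reaches, since the definition of isochrony does not involve them.

Theorems~\ref{nogo} and~\ref{dec} answer the question about exotic matter raised in \cite{SV}. Regular isochrone spacetimes need not violate the energy conditions, but the nonflat ones that obey the weak energy condition cannot be asymptotically flat. The examples of Theorem~\ref{dec} have $\rho\simeq-p_r\simeq(1-\alpha^{-2})/(8\pi r^2)$ at large distances, so their total mass is infinite and their halo is under radial tension. We have not derived their stress tensor from a specific matter model. Whether some isochrone metric can serve as the core of a collisionless cluster, with isochrony imposed only on the orbits confined to that core, is a question we leave open.

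\end{document}
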